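# Nielsen realization for infinite-type surfaces by minimizing one convex function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afton, Calegari, Chen and Lyman proved that every finite group of mapping classes of an orientable infinite-type surface is realized by isometries of a hyperbolic metric. They apply Kerckhoff's theorem to the pieces of an invariant exhaustion and glue the resulting actions. We give a direct proof that needs no invariant exhaustion, no gluing of actions, and no earlier realization theorem. Traces of simple curves are convex in Fenchel–Nielsen coordinates, by a short computation with $2\times2$ matrices. The invariant metric is the unique minimum of a weighted sum of these traces.

## 1. Introduction

Let $S$ be a connected orientable surface whose boundary is a union of circles, possibly empty or infinite. Let $\operatorname{Map}(S)$ be the group of homotopy classes of homeomorphisms of $S$. These may reverse orientation and need not fix the boundary. For the surfaces below, homotopic homeomorphisms are isotopic [Ep, CC].

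As in [ACCL], a *hyperbolic metric* is a complete metric of curvature $-1$ in which every boundary circle is a geodesic of length $1$ and every puncture (an end with an annular neighborhood) is a cusp.

**Theorem 1.** *Suppose that $\pi_1(S)$ is nonabelian; this holds for every $S$ of infinite type. Then every finite subgroup $G$ of $\operatorname{Map}(S)$ is realized by a group of isometries of a hyperbolic metric on $S$.*

### Previous results

For finite type, this is Kerckhoff's theorem [Ke]. His proof minimizes a $G$-invariant sum of lengths, and rests on Thurston's earthquake theorem. Later proofs use Weil–Petersson geometry [Wo], convergence groups [Ga, CJ], shearing coordinates [BBFS], or, for punctured surfaces, dismantlability of the arc graph [HOP].

For infinite type, Theorem 1 is the main theorem of Afton, Calegari, Chen and Lyman [ACCL]. Theirs is the only proof I know of in the literature. It has three steps:

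1. Construct an exhaustion by finite-type subsurfaces that are $G$-invariant up to homotopy.
2. Apply Kerckhoff's theorem to each piece.
3. Glue the actions by comparing rotation numbers along the boundary curves.

A later proof of Kerckhoff's theorem can be substituted in step 2, but that step is still a substantial theorem, and steps 1 and 3 remain. The authors observe that Kerckhoff's sum diverges in infinite type, and ask whether his method can be applied more directly.

### What is new

We answer this question with a proof that removes all three steps. It does not assume Kerckhoff's theorem, which comes out as a special case. There are two observations.

- It suffices to have convexity of the *traces* of *simple* curves. In the ordinary Fenchel–Nielsen coordinates, this can be read off from a product of positive matrices.
- Weights make the sum over all simple curves converge at one point. In the product topology, Tychonoff's theorem then supplies a minimum.

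Besides elementary hyperbolic geometry, we use the existence of a pants decomposition, the classical Fenchel–Nielsen parametrization, and the list of simple arcs in a pair of pants. Section 2 is standard background, Section 3 is the computation, and the group $G$ appears only in Section 4.

The strategy of minimizing an invariant convex function is Kerckhoff's. Bestvina, Bromberg, Fujiwara and Souto [BBFS] carried it out for finite type in Fenchel–Nielsen coordinates derived from shearing coordinates, by proving the stronger property that lengths are convex. Positivity of traces is familiar from shear coordinates [Fo], and Ishibashi [Is] uses log-convexity of cluster variables to find fixed points. Explicit matrices for Fenchel–Nielsen coordinates appear in [Ma]. We use none of these results.

## 2. Fenchel–Nielsen coordinates

Let $\mathcal T$ be the set of pairs $(X,\varphi)$, where $X$ is a surface with a hyperbolic metric and $\varphi\colon S\to X$ is a homeomorphism. Two pairs are identified if $\varphi'\varphi^{-1}$ is homotopic to an isometry. We fix an orientation of $S$ and orient $X$ by $\varphi$. The group $\operatorname{Map}(S)$ acts on $\mathcal T$ by $g\cdot(X,\varphi)=(X,\varphi g^{-1})$.

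The surface $S$ has a locally finite decomposition into pairs of pants, whose holes may be punctures ([AR]; see also [ALPSS, §4]). Fix any such decomposition. Call its curves in the interior of $S$ *cuffs*, and let $P$ be the set of cuffs. Give the convex set
$$\mathcal C=(\mathbb R_{>0}\times\mathbb R)^P$$
the product topology.

A hyperbolic pair of pants has three *seams*: the simple geodesics that join distinct holes and are perpendicular to the boundary. They cut it into two congruent right-angled hexagons, in which a cusp counts as a side of length $0$. So their endpoints, the *feet*, cut each boundary circle in half. Fix topological seams in the pants of $S$, with endpoints matching across each cuff.

Given $x=(\ell_\alpha,t_\alpha)_{\alpha\in P}\in\mathcal C$, make each pair of pants hyperbolic with the chosen seams. Give each cuff $\alpha$ length $\ell_\alpha$, give each circle of $\partial S$ length $1$, and make each puncture a cusp. Glue with feet matching, and then twist to the left along each $\alpha$ by the distance $t_\alpha$. (The meaning of "left" is the same from both sides of $\alpha$.) This gives a surface $X_x^\circ$ marked by $S$.

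The classical Fenchel–Nielsen theorem says that, for finite type, $x\mapsto X^\circ_x$ is a bijection $\mathcal C\to\mathcal T$. The same holds with any prescribed boundary lengths [FM, §10.6]. In infinite type, $X_x^\circ$ may be incomplete, and one must attach half-planes. This extension is known (see [AR, ALPSS, BS]); we include a proof in the form we need.

**Lemma 2.** *Each $X_x^\circ$ embeds in a complete hyperbolic surface $X_x$, by an isometric inclusion that is homotopic to a homeomorphism. With the resulting marking, $x\mapsto X_x$ is a bijection $\mathcal C\to\mathcal T$.*

*Proof.* Let $S_1\subset S_2\subset\cdots$ be any connected finite unions of pants with union $S$.

In $X_x^\circ$, each $S_n$ is complete with geodesic boundary. So the developing map embeds its universal cover in $\mathbb H^2$ as the convex hull of a set of ideal points. Taking the increasing union gives $X^\circ_x=\Omega/\Gamma$, where $\Omega\subset\mathbb H^2$ is convex and $\Gamma$ is discrete and torsion-free. The complement of $\overline\Omega$ is a union of disjoint open half-planes, and such a family is locally finite.

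Thus $N=\overline\Omega/\Gamma$ is a surface with geodesic boundary, and $X_x^\circ=N\setminus E$, where $E$ is a union of components of $\partial N$. Add to $\overline\Omega$ the half-planes bounded by lifts of $E$, and let $X_x$ be the quotient by $\Gamma$. It is complete and has the same boundary as $X_x^\circ$. Topologically, it is $N$ with a collar $E\times[0,\infty)$ attached. Stretching a collar of $E$ in $N$ gives a homeomorphism $X_x^\circ\to X_x$ homotopic to the inclusion. Loops around punctures have parabolic holonomy, so the punctures are cusps.

Now let $(Y,\varphi)\in\mathcal T$. Straighten the boundary of $\varphi(S_n)$ and apply the finite-type theorem. The resulting lengths and twists are compatible as $n$ grows. Hence there is exactly one $x\in\mathcal C$ for which the holonomies of $X_x$ and $Y$ are conjugate in $\mathrm{PSL}_2\mathbb R$ on every $\pi_1(S_n)$.

The holonomy group of $S_1$ has trivial centralizer, so the conjugating element does not depend on $n$. The holonomies are therefore conjugate on $\pi_1(S)$. A hyperbolic surface with holonomy group $\Gamma$ is $\mathbb H^2/\Gamma$ with the funnels beyond its boundary circles removed. So there is an isometry $X_x\to Y$ that respects the markings on $\pi_1$, and hence up to homotopy. ∎

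From now on we identify $\mathcal T$ with $\mathcal C$.

## 3. Traces are convex

A *curve* is a homotopy class of simple closed curves that is neither trivial nor homotopic to a puncture or boundary circle. There are countably many curves. Let $L_\gamma(x)$ be the geodesic length of the curve $\gamma$ in $X_x$, and put
$$f_\gamma(x)=2\cosh\bigl(L_\gamma(x)/2\bigr).$$
This is the absolute value of the trace of the holonomy of $\gamma$.

**Lemma 3.**

(a) *Every $f_\gamma$ is continuous and convex on $\mathcal C$.*

(b) *On each nondegenerate line segment in $\mathcal C$, some $f_\gamma$ is strictly convex.*

(c) *If each $f_\gamma$ is bounded on $K\subset\mathcal C$, then $K$ lies in a compact subset of $\mathcal C$.*

*Proof.* A positive function is *log-convex* if its logarithm is convex. Such functions are convex. They are closed under products, positive powers and, by Hölder's inequality, sums. They include exponentials of affine functions, and hence $\cosh$ of affine functions. They also include $1/\sinh a$ for $a>0$, since $(-\log\sinh a)''=1/\sinh^2a$.

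If $\gamma$ is a cuff, then $f_\gamma=2\cosh(\ell_\gamma/2)$ and (a) is clear. Otherwise, put $\gamma$ in minimal position with the cuffs. They cut it into $k\ge1$ essential simple arcs, each in one pair of pants. Up to isotopy with sliding endpoints, such an arc is of one of two kinds [FM, Proposition 2.2]. It is a seam, or it is a *returning arc*, which joins a boundary circle to itself and separates the other two holes.

Identify $\mathrm{PSL}_2\mathbb R$ with the unit tangent bundle of the upper half-plane, using the base vector at $i$ that points to the right. Set
$$R(d)=\begin{pmatrix}\cosh\frac d2&\sinh\frac d2\\ \sinh\frac d2&\cosh\frac d2\end{pmatrix},\qquad A(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix}.$$
Right multiplication by $R(d)$ moves a vector forward by $d$. Right multiplication by $A(s)$ slides it to its left by $s$, along the geodesic perpendicular to it.

For each kind of arc, we compute the matrix $M$ that carries an inward normal at a foot, along the arc, to an outward normal at a foot. Let $2a,2b,2c$ be the boundary lengths of the pair of pants, with $0$ for a cusp. Each is a coordinate $\ell_\alpha$ or a constant. We use the right-angled hexagon and pentagon formulas [Bu, §§2.3–2.4], which extend to cusps by continuity.

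**A seam.** Suppose it joins the circles of lengths $2a$ and $2b$, and has length $d$. Then $M=R(d)$. The hexagon formula
$$\sinh a\,\sinh b\,\cosh d=\cosh c+\cosh a\,\cosh b$$
shows that both off-diagonal entries of $M$ equal
$$\sinh\frac d2=\left(\frac{\cosh c+\cosh(a-b)}{2\sinh a\,\sinh b}\right)^{1/2}.\tag{1}$$

**A returning arc.** Suppose its ends lie on the circle of length $2a$. In one hexagon, take the common perpendicular from the side $a$ to the opposite seam, and let $h$ be its length. Its double represents the arc. It cuts the hexagon into two right-angled pentagons, and splits the side as $a=u+v$, where
$$\sinh h\,\sinh u=\cosh b,\qquad \sinh h\,\sinh v=\cosh c.$$

Start at the foot of the seam leading to the hole of length $2b$. Slide a distance $u$ to the start of the arc, follow the arc, and slide a distance $u$ back to the same foot. The arc separates the pair of pants, so this foot lies on the same side of it at both ends. The two slides therefore have opposite signs, and $M=A(\pm u)R(2h)A(\mp u)$.

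Both diagonal entries of $M$ equal $\cosh h$. By the identity $e^{\pm u}\sinh a=\sinh v+e^{\pm a}\sinh u$, its two off-diagonal entries are
$$e^{\pm u}\sinh h=\frac{\cosh c+e^{\pm a}\cosh b}{\sinh a}.\tag{2}$$

In both cases $\det M=1$, so
$$M=\begin{pmatrix}r&p\\ q&r\end{pmatrix},\qquad r=\sqrt{1+pq},$$
with $p,q$ given by (1) or (2). By the closure rules above, *every entry of $M$ is a positive, continuous, log-convex function of the cuff lengths.*

**The whole curve.** Let $M_1,\dots,M_k$ be the matrices of the arcs of $\gamma$, in order. To recover $\gamma$, join the $j$th foot-to-foot path to the next by a slide along a cuff $\alpha_j$. With zero twists, this slide covers a signed number $m_j\in\mathbb Z$ of half-cuffs. The integer $m_j$ is determined by the topological picture, so it does not depend on the lengths. With twists, the leftward length of the slide is
$$s_j=t_{\alpha_j}+m_j\ell_{\alpha_j}/2,$$
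which is linear in $x$.

After one circuit, the unit vector returns to itself. So $M_1A(s_1)\cdots M_kA(s_k)$ is conjugate to the holonomy of $\gamma$. Its entries are positive, and expanding its trace gives
$$f_\gamma=\sum_{\varepsilon\in\{\pm1\}^k}C_\varepsilon\, e^{(\varepsilon_1s_1+\dots+\varepsilon_ks_k)/2},\tag{3}$$
where $C_\varepsilon$ is a product of one entry from each $M_j$. Every term is a continuous log-convex function of finitely many coordinates. This proves (a).

For (b) and (c), choose for each cuff $\alpha$ a curve $\alpha^*$ that crosses $\alpha$ essentially and misses the other cuffs. Such a curve exists in the one-holed torus or four-holed sphere around $\alpha$. For $\gamma=\alpha^*$, the two terms of (3) with constant signs add up to
$$2r_1\cdots r_k\cosh\left(\frac{k\,t_\alpha}2+\frac{m\,\ell_\alpha}4\right),\qquad m=\sum_j m_j,\tag{4}$$
where $r_j$ is the diagonal entry of $M_j$.

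Consider a nondegenerate segment. If some $\ell_\alpha$ varies along it, then $f_\alpha=2\cosh(\ell_\alpha/2)$ is strictly convex there. Otherwise all lengths are constant and some $t_\alpha$ varies. Then (4) is strictly convex and the other terms of (3) are convex, so $f_{\alpha^*}$ is strictly convex. This proves (b).

Every arc of $\alpha^*$ has both ends on $\alpha$. So (1) with $a=b$, or (2), gives $pq\ge1/\sinh^2(\ell_\alpha/2)$. Each $r_j$ is therefore at least $\max\{1,\,1/\sinh(\ell_\alpha/2)\}$, and (4) yields
$$f_{\alpha^*}\ \ge\ \frac{2\cosh(k\,t_\alpha/2+m\,\ell_\alpha/4)}{\sinh(\ell_\alpha/2)}.$$
A bound on $f_\alpha$ bounds $\ell_\alpha$ from above. A bound on $f_{\alpha^*}$ then bounds $\ell_\alpha$ away from $0$ and bounds $|t_\alpha|$. So $K$ lies in a product of compact intervals inside $\mathcal C$, which is compact by Tychonoff's theorem. This proves (c). ∎

## 4. Proof of Theorem 1

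List the $G$-orbits of curves as $O_1,O_2,\dots$. Each is finite. Fix any $x_0\in\mathcal C$, and define
$$F_n=\sum_{\gamma\in O_n}f_\gamma,\qquad F(x)=\sum_n 2^{-n}\,\frac{F_n(x)}{F_n(x_0)}\in[0,\infty].$$
Since $f_{g\gamma}(g\cdot x)=f_\gamma(x)$, every $F_n$ is $G$-invariant, and so is $F$. Also $F(x_0)\le1$.

*A minimum exists.* The function $F$ is lower semicontinuous, since it is the supremum of its continuous partial sums. Each $f_\gamma$ is bounded on the nonempty closed set $\{F\le1\}$. By Lemma 3(c), this set is compact. So $F$ attains its minimum there.

*The minimum is unique.* Suppose it is attained at two points $x\ne y$. By Lemma 3(a),
$$f_\gamma\Bigl(\frac{x+y}2\Bigr)\le\frac{f_\gamma(x)+f_\gamma(y)}2$$
for every $\gamma$. By Lemma 3(b), at least one of these inequalities is strict. All weights are positive and $F(x)=F(y)$ is finite, so summing gives $F(\frac{x+y}2)<F(x)$. This is a contradiction.

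*The minimum realizes $G$.* By invariance and uniqueness, $G$ fixes the minimum point $(X,\varphi)\in\mathcal T$. This means that, for each $g\in G$, the map $\varphi g\varphi^{-1}$ is homotopic to an isometry $\iota_g$ of $X$.

An isometry of $X$ homotopic to the identity has a lift that commutes with the deck group. This lift fixes the attracting fixed point of every hyperbolic deck transformation. There are at least three such points, so the lift is the identity.

Applying this to $\iota_{gg'}^{-1}\iota_g\iota_{g'}$ gives $\iota_{gg'}=\iota_g\iota_{g'}$. Thus $g\mapsto\varphi^{-1}\iota_g\varphi$ is an action of $G$ on $S$ in the given mapping classes, by isometries of the hyperbolic metric pulled back from $X$. ∎

**Remark.** Suppose a set $Q\subset P$ of cuffs is $G$-invariant up to homotopy. Then $\{x:\ell_\alpha=1\text{ for all }\alpha\in Q\}$ is closed, convex and $G$-invariant. Choosing $x_0$ in this set and minimizing over it gives a realization in which every curve of $Q$ has length $1$. Taking for $Q$ the boundary curves of an invariant exhaustion gives metrics of the particular kind constructed in [ACCL].
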